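# Existence of the transverse-traceless gauge in affine models of gravity

Claude

*Autonomous unpublished manuscript*

### How much of the nonmetricity can the auxiliary metric absorb?

**Abstract.** An auxiliary metric splits an affine connection into a Levi-Civita part and irreducible tensors. Castillo-Felisola, Grez, Skirzewski and Vaca-Santana argued, by counting components, that the metric can be chosen to make the fully symmetric traceless tensor $S$ transverse, and they studied this gauge for symmetric ansätze. We prove that the gauge exists for every smooth connection, with no symmetry, smallness or analyticity assumption. The result holds in every dimension, in Lorentzian and Riemannian signature, on any relatively compact part of a slab ruled by autoparallels. The Lorentzian metric has any prescribed finite differentiability. We also show that, from three dimensions on, $S$ generically cannot be set to zero, and that the linearized Cauchy problem for the gauge can be ill posed even for a flat connection.

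## 1 Introduction

In the early 1920s Weyl separated the geometry of free fall from that of light propagation [1], and Eddington proposed the affine connection as the basic gravitational field [2]. Ehlers, Pirani and Schild later built the spacetime geometry from a compatibility between Weyl's two structures [3]. In purely affine theories, such as the polynomial affine model [4], only the connection is given. A metric is then an auxiliary field, and its choice is a gauge freedom.

Castillo-Felisola, Grez, Skirzewski and Vaca-Santana [5] use such a metric to write the symmetric connection as

$$\Gamma_\mu{}^\lambda{}_\nu-\Gamma_\mu{}^\lambda{}_\nu(g)=S^\lambda{}_{\mu\nu}+Y^\lambda{}_{\mu\nu}+V^\lambda g_{\mu\nu}+2W_{(\mu}\delta^\lambda_{\nu)} . \tag{1}$$

Here $S$ is fully symmetric, $Y$ has mixed symmetry, and both are traceless. Their central proposal is to trade the longitudinal part of $S$ for the metric, by imposing

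$$E[g]_{\mu\nu}:=D^\lambda S_{\lambda\mu\nu}=0, \tag{2}$$

where $D$ is the Levi-Civita derivative. We call this the TT gauge. They support it by a count of components, and solve the transversality condition on cosmological and static spherical backgrounds. Whether a general connection admits the gauge is not established there.

The tensor $S+Y$ also appears in projective geometry [6,7]. Matveev and Scholz proved that, for indefinite metrics in dimension $n\ge3$, it vanishes exactly when null geodesics are autoparallels [8]. Mettler showed that on surfaces it can locally be made to vanish [9], and studied the critical points of its integrated norm [10]. In higher dimensions, function counts point to obstructions to its vanishing [11,12].

York's decomposition [13] and its higher-rank versions [14,15] extract the transverse part of a tensor for a *fixed Riemannian* metric. They do not solve Eq. (2), in which both $S$ and the divergence depend on the unknown metric. In Lorentzian signature the equation is neither elliptic nor strongly hyperbolic. We know of no previous existence theorem for it when $n\ge3$.

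Our aim is to prove one. We start from an ultralocal limit, as in strong-coupling gravity [16], in which the light cones close around a congruence of autoparallels. The limiting solution is corrected with a multiplier estimate, in the spirit of the positive systems of Friedrichs and Moser [17,18]. It is known that first-order terms can decide the solvability of equations with multiple characteristics [19,20]. What is specific to Eq. (2) is that the decisive term is $S$ itself, evaluated on the light cone, and its sign can be chosen.

In Sec. 2 we linearize the gauge condition. Section 3 contains the existence proof for $n\ge3$, followed by two limitations of the gauge. Two dimensions are treated in Sec. 4, and we conclude in Sec. 5.

## 2 Working out the gauge condition

The torsion does not involve the metric, so we consider only a smooth symmetric connection $\Gamma$, with covariant derivative $\nabla$. Let $C^\lambda{}_{\mu\nu}$ denote either side of Eq. (1), and put $\tau=V+2W$. Indices are moved with $g$, and $\langle\cdot,\cdot\rangle$ is full contraction. Along an autoparallel with velocity $U$, the squared norm changes at the rate

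$$(\nabla_Ug)(U,U)=-2S(U,U,U)-2\,g(U,U)\,\tau(U). \tag{3}$$

Thus $-2S$ is the traceless part of the cubic form on the left. It follows that $S^\lambda{}_{\mu\nu}$ is invariant under projective changes of $\Gamma$ and conformal changes of $g$. In coordinates,

$$E[g]_{\mu\nu}=|g|^{-1/2}\partial_\lambda\big(|g|^{1/2}S^\lambda{}_{\mu\nu}\big)-S^{\alpha\beta}{}_{(\mu}\partial_{\nu)}g_{\alpha\beta}, \tag{4}$$

and therefore

$$E[e^{2\phi}g]_{\mu\nu}=E[g]_{\mu\nu}+n\,S^\lambda{}_{\mu\nu}\partial_\lambda\phi . \tag{5}$$

*Linearization.—* Let $\delta g=s$ be traceless. Varying Eq. (3) gives

$$\delta S_{\lambda\mu\nu}=-\tfrac12\big[D_{(\lambda}s_{\mu\nu)}\big]^\circ+C^\rho{}_{(\lambda\mu}s_{\nu)\rho}-s_{(\lambda\mu}\tau_{\nu)}-g_{(\lambda\mu}\zeta_{\nu)}, \tag{6}$$

where $^\circ$ denotes the traceless part and $\zeta$ is algebraic in $s$. Varying the divergence as well,

$$\delta E_{\mu\nu}=D^\lambda\delta S_{\lambda\mu\nu}-S_{\rho\mu\nu}D_\lambda s^{\lambda\rho}-S_{\alpha\beta(\mu}D_{\nu)}s^{\alpha\beta}-s^{\alpha\beta}D_\alpha S_{\beta\mu\nu}. \tag{7}$$

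Up to terms without derivatives of $s$, this is $\mathcal Ps+\mathcal B^\lambda D_\lambda s$. The operator $\mathcal Ps=-\frac12D^\lambda[D_{(\lambda}s_{\mu\nu)}]^\circ$ is formally self-adjoint. Replacing $D$ by a real covector $\xi\neq0$, and writing $(s\xi)_\mu=s_{\mu\nu}\xi^\nu$, we find

$$\langle\mathcal P(\xi)s,s'\rangle=-\frac16\Big[\xi^2\langle s,s'\rangle+\frac{2n}{n+2}\langle s\xi,s'\xi\rangle\Big]. \tag{8}$$

If $\xi^2\ne0$, split $s$ into parts with zero, one or two indices along $\xi$. The corresponding eigenvalues of $\mathcal P(\xi)$ are $-\xi^2/6$ times $1$, $\frac{2n+2}{n+2}$ and $\frac{3n}{n+2}$. Hence $\mathcal P(\xi)$ is invertible.

*Behavior on the light cone.—* Let $g$ be Lorentzian, $n\ge3$ and $\xi^2=0$. The equation $\mathcal P(\xi)s=0$ says that $\xi_{(\mu}(s\xi)_{\nu)}$ is proportional to $g$. This tensor has rank at most two, so it must vanish, and

$$\ker\mathcal P(\xi)=\{s:\ s\xi=0\}.$$

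On this kernel, $\langle s,s\rangle$ is the squared norm of the tensor induced on the Euclidean space $\xi^\perp/\xi$. It is therefore nonnegative, and it vanishes exactly when

$$s=\xi\otimes v+v\otimes\xi,\qquad\langle v,\xi\rangle=0. \tag{9}$$

When $s\xi=0$, the $\zeta$ term of Eq. (6) and the two middle terms of Eq. (7) drop out of the contraction with $s$. What remains is

$$\langle\mathcal B(\xi)s,s\rangle=\tfrac23C_{\rho\lambda\mu}\xi^\lambda(s^2)^{\rho\mu}-\tfrac13\langle\tau,\xi\rangle\langle s,s\rangle .$$

The tensors (9) satisfy $s^2=\langle v,v\rangle\,\xi\otimes\xi$, so for them

$$\langle\mathcal B(\xi)s,s\rangle=\tfrac23\langle v,v\rangle\,S(\xi,\xi,\xi). \tag{10}$$

The fields $Y$, $V$ and $W$ have disappeared. The existence proof rests on this identity.

## 3 Connections in three or more dimensions

**Theorem.** *Let $M=I\times\Sigma$, where $I$ is an open interval with coordinate $t$ and $\Sigma$ is any manifold of dimension $n-1\ge2$. Let $\Gamma$ be a smooth symmetric connection for which the lines $I\times\{x\}$ are autoparallels, up to parametrization. For every open set $\mathcal O\subset M$ with compact closure and every integer $k\ge2$, there is a Lorentzian metric of class $C^k$ on $\mathcal O$ that satisfies Eq. (2). It can be chosen so that:*

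*(a) the lines are timelike, and the light cones are as narrow around them as desired;*

*(b) with a prescribed direction of $t$ as the future, an autoparallel in $\mathcal O$ that is causal and future directed at one instant is timelike at all later instants.*

*There is also a smooth Riemannian metric on $\mathcal O$ that satisfies Eq. (2).*

For an arbitrary connection, shooting autoparallels transversally from a hypersurface produces such a product region. The theorem therefore applies around every point and around every compact two-sided hypersurface.

The proof occupies Secs. 3.1–3.3.

### 3.1 The ultralocal solution

Choose $t_1<t_2$ in $I$ with $\overline{\mathcal O}\subset(t_1,t_2)\times\Sigma$, and a compact interval $I'\subset I$ whose interior contains $[t_1,t_2]$. The hypothesis on the lines reads $\Gamma_0{}^i{}_0=0$.

We may assume that $\Sigma$ is closed. Indeed, take the double of a large compact domain in $\Sigma$, and interpolate between $\Gamma$ and a product connection with a cutoff that depends only on $x$. This preserves $\Gamma_0{}^i{}_0=0$. A projective change then sets $\Gamma_0{}^0{}_0=0$.

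In each chart of $\Sigma$ introduce stretched coordinates $y=x/\varepsilon$. In the coordinates $(t,y)$:

- the components $A^i{}_j:=\Gamma_0{}^i{}_j$ are unchanged;
- $\Gamma_0{}^0{}_i$ and $\Gamma_j{}^i{}_k$ acquire a factor $\varepsilon$;
- $\Gamma_i{}^0{}_j$ acquires a factor $\varepsilon^2$.

Only $\Gamma_0{}^i{}_0$ would have grown as $\varepsilon\to0$. At $\varepsilon=0$ we obtain, for each fixed $x$, a $y$-independent connection on $I'\times\mathbb R^{n-1}$ whose only components are $A(t,x)$.

For this connection and the metric $\hat g=-dt^2+\gamma_{ij}(t)\,dy^idy^j$,

$$(\nabla_U\hat g)(U,U)=U^0\big(\dot\gamma-2\gamma A-2A^T\gamma\big)_{ij}U^iU^j .$$

Fix a Riemannian metric $q$ on $\Sigma$, and solve

$$\dot\gamma=2\gamma A+2A^T\gamma+c_0\big(q+\tfrac13(\operatorname{tr}_\gamma q)\,\gamma\big),\qquad\gamma(t_1)=q. \tag{11}$$

For $c_0=0$ the solution is $X^TqX$, where $\dot X=2XA$ and $X(t_1)=1$, so it is positive definite. By compactness, a smooth positive definite solution exists on $I'\times\Sigma$ for a small constant $c_0>0$, which we fix. Removing the trace in Eq. (3) gives

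$$S[\hat g](U,U,U)=-\frac{c_0}{2}\,U^0\Big(q_{ij}U^iU^j+\tfrac13(\operatorname{tr}_\gamma q)(U^0)^2\Big). \tag{12}$$

Now set

$$g_0=(\det q/\det\gamma)^{1/n}\,\hat g .$$

Both $|g_0|=\det q$ and $S^0{}_{ij}=c_0q_{ij}/6$ are independent of $t$, so Eq. (4) gives $E_{ij}=0$. The components of $S$ with an odd number of spatial indices vanish, so $E_{0i}=0$. Finally, $E_{00}=0$ because $E$ is traceless.

Hence $g_0$ solves the limiting problem exactly. Since $\xi^0$ and $\xi_0$ have opposite signs, Eq. (12) also shows that

$$\xi_0\,S(\xi,\xi,\xi)>0\quad\text{for every null covector }\xi\neq0. \tag{13}$$

### 3.2 A linear estimate

We write a dot for the Euclidean product on $\mathbb R^N$, $(\cdot,\cdot)$ for the $L^2$ product, and $\|\cdot\|_m$ for Sobolev norms. The norm of $H^m_{\rm ul}$ is the supremum of the $H^m$ norms over unit cubes. Fix an integer $m>n/2+2$, and let $\Omega=(t_1,t_2)\times\mathbb R^{n-1}$.

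Consider an operator on $\mathbb R^N$-valued functions,

$$L_0=\partial_\mu P^{\mu\nu}\partial_\nu+B^\mu\partial_\mu+Z,$$

whose coefficients are smooth real functions of $t\in I'$ alone. Assume that $P^{\mu\nu}=P^{\nu\mu}$ are symmetric matrices and that $P^{00}$ is invertible. Put

$$P(\xi)=P^{\mu\nu}\xi_\mu\xi_\nu,\qquad B(\xi)=B^\mu\xi_\mu,\qquad d=\xi_0\,\partial_{\xi_0}P(\xi)w\cdot w .$$

Assume that whenever $P(\xi)w=0$, with $\xi$ and $w$ nonzero,

$$d\ge0,\qquad\text{and}\qquad d=0\ \Longrightarrow\ \dot P(\xi)w\cdot w=0\ \text{ and }\ \xi_0B(\xi)w\cdot w>0. \tag{14}$$

**Lemma.** *There are constants $\delta,C>0$ with the following property. Let $L_1=p^{\mu\nu}\partial_\mu\partial_\nu+b^\mu\partial_\mu+b$, where $p^{\mu\nu}=p^{\nu\mu}$ are symmetric matrices and all coefficients have norm at most $\delta$ in $H^m_{\rm ul}(\Omega)$. Then $L=L_0+L_1$ has a linear right inverse $H^{m-1}(\Omega)\to H^m(\Omega)$ of norm at most $C$.*

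We prove it through an estimate for the adjoint.

*Preparation.—* Compose the coefficients of $L_0$ with a smooth map $\mathbb R\to I'$ that is the identity on $[t_1,t_2]$ and is constant near each end of $\mathbb R$. This extends $L_0$ to $\mathbb R^n$ and preserves (14).

Replacing $L$ by $e^{-\lambda t}Le^{\lambda t}$ affects only the constants in the lemma, and adds $\lambda\,\partial_{\xi_0}P$ to $B(\xi)$. By (14) and compactness, we can fix $\lambda$ so large that the new $B$ satisfies

$$\xi_0B(\xi)w\cdot w>m\,|\dot P(\xi)w\cdot w|\qquad\text{for }\xi\ne0,\ \ 0\ne w\in\ker P(\xi). \tag{15}$$

We then extend the coefficients of $L_1$ to $\mathbb R^n$, keeping their symmetry, with norms $O(\delta)$.

*High frequencies.—* Let $\Lambda^2=1-\Delta$, with $\Delta$ the Euclidean Laplacian of $\mathbb R^n$. For $h\in C_c^\infty(\Omega)$ put $z=\Lambda^{-2m}h$, so that $\|z\|_{m+1}=\|h\|_{1-m}$. Then

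$$-(L_0^*h,\partial_tz)=-(\Lambda^{2m}L_0\partial_tz,z).$$

With $\Pi=\partial_\mu P^{\mu\nu}\partial_\nu$, the symmetric part of $\Lambda^{2m}\Pi\,\partial_t$ is

$$\tfrac12\big([\Lambda^{2m},\Pi]\,\partial_t-[\partial_t,\Pi]\,\Lambda^{2m}\big).$$

Hence the symmetric part of $-\Lambda^{2m}L_0\partial_t$ has order $2m+2$. Its principal symbol, with $\partial\to i\xi$, is

$$|\xi|^{2m}\Big[\xi_0B_{\rm sym}(\xi)+\Big(\frac{m\,\xi_0^2}{|\xi|^2}-\frac12\Big)\dot P(\xi)\Big].$$

By (15) this is positive on $\ker P(\xi)$. By compactness, it becomes uniformly positive definite after adding $K|\xi|^{2m-2}P(\xi)^2$ with $K$ large. The added term is the principal symbol of the form $K\|L_0^*\Lambda^{2m}z\|^2_{-m-1}$.

Gårding's inequality [21] states that an operator $Q$ of order $2r$, with symbol in $S^{2r}_{1,0}$ and uniformly positive definite principal part, obeys $\operatorname{Re}(Qz,z)\ge c\|z\|_r^2-C\|z\|_{r-1}^2$ with $c>0$. Here it gives

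$$c\|h\|_{1-m}^2\le-(L_0^*h,\partial_tz)+K\|L_0^*h\|_{-m-1}^2+C\|h\|_{-m}^2 . \tag{16}$$

*Low frequencies.—* Take the Fourier transform in $y$, with dual variable $\omega$, and fix $\rho>0$. For $|\omega|\le\rho$ and $f\in H^m(\mathbb R)$, the ordinary differential equation $L_0(\omega)u=f$ can be solved on $[t_1,t_2]$, because $P^{00}$ is invertible. The solution with zero initial data extends to $\mathbb R$ with $\|u\|_{m+1}\le C_\rho\|f\|_m$.

Since $\hat h(\cdot,\omega)$ is supported in $(t_1,t_2)$, we have $(\hat h,f)=(L_0(\omega)^*\hat h,u)$. Thus $\|\hat h\|_{-m}\le C_\rho\|L_0(\omega)^*\hat h\|_{-m-1}$. Integrating over $|\omega|\le\rho$, and estimating the remaining frequencies directly, gives

$$\|h\|_{-m}\le\rho^{-1}\|h\|_{1-m}+C_\rho\|L_0^*h\|_{-m-1}.$$

For large $\rho$ this removes the last term of (16), at the cost of changing $c$ and $K$.

*The perturbation.—* Multiplication by a function in $H^m_{\rm ul}$ is bounded on $H^{m-1}$. Hence $L_1:H^{m+1}\to H^{m-1}$ has norm $O(\delta)$, and by duality $\|L_1^*h\|_{-m-1}\le C\delta\|h\|_{1-m}$. We claim also that

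$$|(L_1^*h,\partial_tz)|=|(\Lambda^{2m}z,L_1\partial_tz)|\le C\delta\|z\|_{m+1}^2 . \tag{17}$$

For the terms with $b^\mu$ and $b$, this follows from the same multiplication property. The remaining term is a linear combination of the products

$$\big(w,\ \partial^\beta p^{\mu\nu}\,\partial^{\alpha-\beta}\partial_\mu\partial_\nu\partial_tz\big),\qquad w=\partial^\alpha z,\quad|\alpha|\le m,\quad\beta\le\alpha .$$

For $|\beta|\ge2$, apply the product estimate in $H^{m-2}$ to $\partial^2p$ and $\partial^3z$ on each unit cube, and sum. For $|\beta|=1$, integrate by parts once and use $\|p\|_{C^2}\le C\delta$. For $\beta=0$, the symmetry of $p$ gives

$$(w,p^{\mu\nu}\partial_\mu\partial_\nu\partial_tw)=\tfrac12(\partial_\mu w,\dot p^{\mu\nu}\partial_\nu w)+\big(\partial_\nu[(\partial_\mu p^{\mu\nu})w],\partial_tw\big),$$

which is $O(\delta)\|w\|_1^2$. This proves (17).

*Duality.—* For small $\delta$ we may therefore replace $L_0$ by $L$ in the improved form of (16). Since $|(L^*h,\partial_tz)|\le\|L^*h\|_{-m}\|h\|_{1-m}$, we obtain

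$$\|h\|_{1-m}\le C\|L^*h\|_{-m},\qquad h\in C_c^\infty(\Omega).$$

Given $f\in H^{m-1}(\Omega)$, the functional $L^*h\mapsto(h,f)$ is thus well defined and bounded on a subspace of $H^{-m}$. Extend it by continuity, and by zero on the orthogonal complement. It is represented by some $u\in H^m$, linear in $f$, with $Lu=f$ in $\Omega$ and $\|u\|_m\le C\|f\|_{m-1}$. The lemma is proved.

### 3.3 The nonlinear equation

*Fixing the conformal factor.—* We describe tensors by their components in $(t,y)$. The transition matrices between charts are those of the coordinates $x$, so these components define bundles over $I'\times\Sigma$ that do not depend on $\varepsilon$. We seek the metric in the form

$$g=G(u)=e^{2\kappa u_{00}}(g_0+u), \tag{18}$$

where $u$ is symmetric and $g_0$-traceless, and $\kappa>0$ is a constant chosen below. Define $\mathcal E_\varepsilon(u)$ by

$$\mathcal E_\varepsilon(u)\cdot w=\big\langle E[G(u)],\,G'(u)w\big\rangle_{G(u)} .$$

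For small $u$, the traceless parts of the tensors $G'(u)w$ span all traceless symmetric tensors. Thus $\mathcal E_\varepsilon(u)=0$ is equivalent to Eq. (2). In a local frame, with $\partial=(\partial_t,\partial_y)$,

$$\mathcal E_\varepsilon(u)=P^{\mu\nu}(t,x,u)\,\partial_\mu\partial_\nu u+F(t,x,\varepsilon,u,\partial u).$$

The matrices $P^{\mu\nu}$ are symmetric by Eqs. (5) and (8). The function $F$ is smooth up to $\varepsilon=0$, where we recover the limiting problem of Sec. 3.1.

*Checking the hypotheses of the lemma.—* Let $L_{0,x}$ be the linearization at $u=0$ and $\varepsilon=0$, with $x$ frozen. The matrix $P^{00}$ is invertible because $dt$ is not null. The volume element of $g_0$ is constant and $\mathcal P$ is self-adjoint, so $\mathcal P$ contributes only skew matrices to $B^\mu$. These play no role in (14).

Let $w\in\ker P(\xi)$ represent the tensor $s$. Since $\xi^2=0$ and $s\xi=0$, differentiating Eq. (8) gives

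$$d=\tfrac13|g_0^{00}|\,\xi_0^2\,\langle s,s\rangle,\qquad\dot P(\xi)w\cdot w=-\tfrac16\,\partial_t(g_0^{\mu\nu})\,\xi_\mu\xi_\nu\,\langle s,s\rangle .$$

Hence $d\ge0$. As $\xi_0\neq0$, the equality $d=0$ forces $s$ to have the form (9), and then $\dot P(\xi)w\cdot w=0$.

In that case write $v=e+\ell\xi$, where $e_0=0$ and $\ell\in\mathbb R$. By Eq. (5), the conformal factor in (18) adds $4n\kappa\,\xi_0v_0\,S(\xi,\xi,v)$ to Eq. (10). Therefore

$$\xi_0B(\xi)w\cdot w=\xi_0S(\xi,\xi,\xi)\Big[\tfrac23\langle e,e\rangle+4n\kappa\,\xi_0^2\ell^2\Big]+4n\kappa\,\xi_0^3\,\ell\,S(\xi,\xi,e). \tag{19}$$

By (13), the two diagonal coefficients of this quadratic form in $(e,\ell)$ are positive. Their product is of order $\kappa$, whereas the square of the mixed coefficient is $O(\kappa^2)$. By compactness, a single small $\kappa>0$ makes the form positive definite for all $(t,x)$ and all null $\xi$. With this choice, every $L_{0,x}$ satisfies (14).

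*An approximate solution.—* On functions of $(t,x)$ we have $\partial_y=\varepsilon\partial_x$. Insert $\bar u=\sum_{j=1}^n\varepsilon^ju_j(t,x)$ into $\mathcal E_\varepsilon$ and expand. Order zero vanishes by Sec. 3.1. Order $j$ is a linear ordinary differential equation in $t$ for $u_j$, with leading coefficient $P^{00}$ and a source determined by the earlier terms. Solving these equations with zero data at $t_1$ gives $\mathcal E_\varepsilon(\bar u)=O(\varepsilon^{n+1})$, together with all derivatives.

From now on, Sobolev norms on $(t_1,t_2)\times\Sigma$ are computed in the variables $(t,y)$, using a fixed finite atlas. The constants in the Sobolev embedding and in the Moser product and composition estimates [21] are then independent of $\varepsilon$. The volume is $O(\varepsilon^{1-n})$, so

$$\|\mathcal E_\varepsilon(\bar u)\|_{m-1}\to0\qquad\text{as }\varepsilon\to0. \tag{20}$$

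For a correction $v$ with $\|v\|_m\le r$, where $r$ is small, write

$$\mathcal E_\varepsilon(\bar u+v)=\mathcal E_\varepsilon(\bar u)+L_vv+R(v),$$

$$L_v=\mathcal E_\varepsilon'(\bar u)+\big[P^{\mu\nu}(\bar u+v)-P^{\mu\nu}(\bar u)\big]\partial_\mu\partial_\nu .$$

The remainder is a smooth function of $(v,\partial v)$ that vanishes to second order. Hence $\|R(v)\|_{m-1}\le C_2r^2$, uniformly in $\varepsilon$.

*A uniform right inverse.—* Each $x\in\Sigma$ has a chart neighborhood on which, at $\varepsilon=0$ and $v=0$, the coefficients of $L_v$ and their first $m$ time derivatives are as close as we wish to those of $L_{0,x}$. Choose it small relative to the constant $\delta$ that the lemma assigns to $L_{0,x}$. Finitely many such neighborhoods, centered at points $x_j$, cover $\Sigma$.

Take a subordinate partition of unity $\chi_j(x)$. Take also cutoffs $\tilde\chi_j(x)$ and $\psi_j(x)$ in the same charts, with values in $[0,1]$, such that $\tilde\chi_j=1$ on $\operatorname{supp}\chi_j$ and $\psi_j=1$ on $\operatorname{supp}\tilde\chi_j$. All $y$-derivatives of smooth functions of $x$ are $O(\varepsilon)$. Hence, for small $r$ and $\varepsilon$, the lemma provides right inverses $T_j$ of

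$$L_{0,x_j}+\psi_j\,(L_v-L_{0,x_j}).$$

The operator $Tf=\sum_j\tilde\chi_jT_j(\chi_jf)$ satisfies

$$L_vTf=f+\sum_j[L_v,\tilde\chi_j]\,T_j(\chi_jf).$$

The commutators are first-order operators with coefficients of size $O(\varepsilon)$. The last sum therefore has norm $O(\varepsilon)$ as an operator on $H^{m-1}$. A Neumann series yields a right inverse $H^{m-1}\to H^m$ of $L_v$, with a bound $C_1$ independent of $\varepsilon$ and $v$.

*The fixed point.—* Take $r$ so small that $C_1C_2r\le\frac12$. Using (20), take $\varepsilon$ so small that $C_1\|\mathcal E_\varepsilon(\bar u)\|_{m-1}\le r/2$. The ball $\mathcal K=\{\|v\|_m\le r\}$ is convex, and compact in $H^{m-1}$. For $v\in\mathcal K$, the set

$$\Phi(v)=\{v'\in\mathcal K:\ L_vv'=-\mathcal E_\varepsilon(\bar u)-R(v)\}$$

is convex, and it is nonempty by these bounds. The graph of $\Phi$ is closed, because convergence in $H^{m-1}$ implies convergence in $C^1$ and in $H^2$.

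A set-valued self-map of a compact convex subset of a Banach space, with closed graph and nonempty convex values, has a fixed point [22]. Hence some $v\in\mathcal K$ solves $\mathcal E_\varepsilon(\bar u+v)=0$. Choosing $m>k+n/2$ at the outset makes $g=G(\bar u+v)$ a $C^k$ solution of Eq. (2).

*Causal properties and Riemannian signature.—* Both $r$ and $\varepsilon$ can be taken arbitrarily small, so $g$ is as close to $g_0$ as we wish in the $C^1$ norm of $(t,y)$. In the original coordinates its cones have aperture $O(\varepsilon)$, which proves (a).

The strict inequality (13) also persists. By Eq. (3), the squared norm of an autoparallel's velocity has negative derivative whenever the velocity is null with $U^0<0$. This proves (b) with decreasing $t$ as the future. Reversing $t$ before the construction gives the other choice.

For Riemannian signature, take $\hat g=dt^2+\gamma$ and $c_0=0$, so that $S=0$ in the limit. Condition (14) is now empty, and the rest of the argument is unchanged. The equation is elliptic by Eq. (8), so a $C^3$ solution is smooth by Schauder regularity. This completes the proof of the theorem. ∎

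### 3.4 The transverse part cannot be discarded

For the symmetric ansätze of Ref. [5], the transverse tensor is subsequently set to zero. This step has no general counterpart.

Suppose that $S=0$ on an open set for a $C^8$ metric of any signature. By conformal invariance we may take $|\det g|=1$ in a chart, which leaves $(n-1)(n+2)/2$ free components. For fixed $g$, the map $\Gamma\mapsto S$ is affine and onto a space of dimension $n(n-1)(n+4)/6$. The induced map on 7-jets is also onto, and it depends only on the 8-jet of $g$.

The 7-jets of connections that admit such a metric therefore lie in a semialgebraic set of codimension at least

$$\frac{n(n-1)(n+4)}6\binom{n+7}{7}-\frac{(n-1)(n+2)}2\binom{n+8}{8}=\frac{(n-1)(5n^2+2n-48)}{48}\binom{n+7}{7}.$$

This equals $15$ for $n=3$, and exceeds $n$ for every $n\ge3$. Such a set is a finite union of submanifolds of codimension greater than $n$. By Thom's transversality theorem [23], applied in a countable atlas, the jets of a residual set of smooth connections avoid it at every point.

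Hence, *for $n\ge3$, a generic connection admits no $C^8$ metric with $S=0$ on any open set.*

### 3.5 The Cauchy problem

One might hope to reach the gauge by evolving initial data. The following example shows why we did not proceed in that way.

Take the flat connection whose only component is a constant $\Gamma_t{}^t{}_t=J>0$, together with the Minkowski metric $\eta$. With $j=6J/(n+2)$, Eq. (3) gives

$$-2S(U,U,U)=2J(U^t)^3+j\,U^t\eta(U,U).$$

This tensor is constant, so $\eta$ is in the TT gauge.

Let $x$ and $z$ be two spatial coordinates, and perturb the metric by $s_{tz}=\alpha(t,x)$ and $s_{xz}=\beta(t,x)$. With $H=\partial_x\beta-\partial_t\alpha+J\alpha$,

$$-2\,\delta S(U,U,U)=(U^t\partial_t+U^x\partial_x+jU^t)\,s(U,U)-2J\alpha\,(U^t)^2U^z-\frac{2H}{n+2}\,U^z\eta(U,U).$$

By reflection symmetry, only $\delta E_{tz}$ and $\delta E_{xz}$ can be nonzero. With $\Box=-\partial_t^2+\partial_x^2$, Eq. (4) turns their vanishing into

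$$(\Box+J\partial_t)\alpha+\frac n{n+2}\partial_tH=0,$$

$$(\Box-j\partial_t)\beta+(j-J)\partial_x\alpha+\frac n{n+2}\partial_xH=0 .$$

Nonzero solutions proportional to $e^{\sigma t+i\omega x}$ exist exactly when

$$(\sigma^2+\omega^2-J\sigma)(\sigma^2+\omega^2+j\sigma)=\frac{n}{n+1}\,J\sigma\omega^2 .$$

Put $\sigma=i\omega+\theta\sqrt\omega$ and divide by $\omega^3$. As $\omega\to\infty$, the equation tends to $-4\theta^2=inJ/(n+1)$, whose roots are simple. By the implicit function theorem there is a branch with

$$\operatorname{Re}\sigma\sim\sqrt{\frac{nJ\,\omega}{8(n+1)}} .$$

At any positive time, these modes grow faster than every power of $\omega$. Hence *the linearized Cauchy problem for Eq. (2) at this solution is ill posed in Sobolev spaces, whatever finite loss of derivatives is allowed.* The modes change neither the volume element nor the lapse, so fixing either of them does not remove the instability.

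## 4 Connections in two dimensions

In two dimensions $Y$ vanishes identically, and Ref. [5] argues that $S$ can be removed altogether. Locally and in Riemannian signature, this is Mettler's theorem [9]. In Lorentzian signature an elementary argument covers the regions $\mathcal O$ of Sec. 3.

As before, we may take $\Sigma$ to be a union of circles. Shoot autoparallels from $t=t_1$ with velocities $\partial_t\pm\varepsilon\partial_x$. For small $\varepsilon$, each family foliates $[t_1,t_2]\times\Sigma$, with slopes $v_\pm(t,x)$. The slopes never agree, since two tangent autoparallels coincide and would have had the same initial direction. Thus

$$g=(dx-v_+dt)(dx-v_-dt)$$

is a smooth Lorentzian metric whose null curves are autoparallels.

By Eq. (3), $S$ vanishes on both null directions. A traceless cubic form in two dimensions is a combination of the cubes of the two null covectors, so $S=0$.

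The Riemannian part of the theorem holds for $n=2$ as well, because the assumption $n\ge3$ entered only on the light cone.

## 5 Concluding remarks

We have shown that every smooth symmetric connection can be written in the variables $(g,S^{TT},Y,V,W)$ of Ref. [5], on any relatively compact part of a slab ruled by autoparallels. These variables are therefore available for inhomogeneous cosmologies, rotating configurations and other connections without symmetry. For $n\ge3$, the field $S^{TT}$ must in general be kept.

The gauge leaves much of the metric undetermined. The same connection admits both Lorentzian and Riemannian TT metrics. Applying property (a) to two congruences through one point also gives two Lorentzian TT metrics with no common timelike direction there. The condition thus selects neither a signature nor a causal structure. On the other hand, property (b) shows that the light cones can always be chosen so that freely falling massive particles never leave them.

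Some questions remain open. For $n\ge3$, our Lorentzian metric depends on the prescribed order $k$, and we have not produced a single $C^\infty$ solution. The proof also uses compactness and a congruence of autoparallels without caustics. It does not decide whether the gauge exists on an entire noncompact spacetime, or on a closed manifold.
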